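\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newcommand{\oR}{{\mathbb R}}
\newcommand{\oV}{{\mathbb V}}
\newcommand{\oC}{{\mathbb C}}
\newcommand{\oW}{{\mathbb W}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\sloppy

\title{BORCHERS' TRANSITIVITY THEOREM FOR NONLOCAL QUANTUM FIELDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

We study Borchers' theorem for quantum fields with arbitrary high-energy
behavior. Soloviev proved that weak relative asymptotic commutativity, a
condition at Jost points, is transitive. We obtain transitivity in the whole
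spacelike region: if two fields commute asymptotically with a cyclic,
asymptotically commutative family, then their commutator, inserted in any
vacuum expectation value of that family, is carried by the light cone. An
explicit model shows that this conclusion extends neither to smeared matrix
elements nor to expectation values with a third factor from outside the
family. Thus the literal operator analog of Borchers' theorem is false. We
also prove Soloviev's conjecture that every field commuting asymptotically
with the free scalar field is a Wick series with entire form factors. For
positive mass all such series occur, and they commute asymptotically with one
another.

\section{Introduction}

This article deals with the transitivity of the relation that replaces
relative locality in nonlocal quantum field theory. By Borchers'
theorem~\cite{B,SW}, two fields that are local relative to a cyclic local
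field are local relative to each other. Fields with unrestricted growth in
momentum space are defined on the space $S^0$ of Fourier transforms of
functions in ${\cal D}=C_0^\infty$. These test functions are entire, so
supports give way to carrier cones and locality to asymptotic commutativity.

Soloviev~\cite{S1} proved the weak form of Borchers' theorem in this setting.
It concerns the complete reversal of the order of fields in a vacuum
expectation value, in the directions of Jost points, and it suffices for the
equality of S--matrices. For the commutator of two fields he proved
transitivity only in the local theory of Fourier hyperfunctions, using a
theorem on hyperfunctions supported in a wedge. Two problems were left open
in Section~8 of~\cite{S1}. The first is to find an analog of the wedge theorem
for ${\cal D}'$ and thereby complete the extension of the Borchers classes.
The second is the conjecture that the nonlocal class of the free field
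consists of Wick series with derivatives of infinite order, which would
generalize Epstein's theorem~\cite{E}.

The closest further results known to us are the following. Franco~\cite{F}
carried the weak transitivity theorem over to noncommutative fields.
Theorem~8 of~\cite{S3} treats distributions supported in a wedge, but only
for strong carriers given in advance as products of two cones, and the
complement of the Jost cone is not such a product. Smirnov and
Soloviev~\cite{SS} proved asymptotic commutativity for a class of series
$\sum d_k{:}\phi^k{:}$ without derivatives. We treat both problems of~\cite{S1}
here. The answer to the first has a positive and a negative part.

Section~2 fixes the notation. In Section~3, carrier cones are characterized by
the decay of Gaussian averages. In Section~4, we deduce that the smallest
carrier cone of a functional with spectrum in a half-space is invariant under
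translations along the normal. This includes the wedge theorem for
${\cal D}'$. Section~5 contains the transitivity theorem, and Section~6 the
model that shows its limits. In Section~7, we determine the class of the free
field. Section~8 states what remains open.

\section{Carrier cones and asymptotic commutativity}

For an open cone $U\subset\oR^d$ and $b>0$, the space $S^{0,b}(U)$ consists of
the entire functions for which all the norms
\begin{equation}
 \|f\|_{U,b,N}=\sup_{z=x+iy}|f(z)|\,(1+|x|)^N e^{-b|y|-b\,d(x,U)}
 \qquad (N=0,1,\dots)
 \label{norm}
\end{equation}
are finite. Here $|\cdot|$ is the Euclidean norm and $d(x,U)$ is the distance
to $U$. The inductive limit over $b$ is $S^0(U)$. We omit $U$ when it is
$\oR^d$. Then $f\in S^{0,b}$ means that
$\hat f(p)=\int e^{ip\cdot x}f(x)\,\dd x$ is smooth and supported in the ball
$|p|\le b$. Every $v\in S^{\prime0}$ has the form $(v,f)=(u,\hat f)$ with
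$u\in{\cal D}'$, and we call $\supp u$ the {\it spectrum} of $v$. We write
$K\Subset U$ if $\overline K\setminus\{0\}\subset U$. A closed cone $K$ is a
{\it carrier} of $v$ if $v$ extends continuously to $S^0(U)$ for all open
cones $U\Supset K$. We shall use five facts.

1. {\it The cone $K$ carries $v$ if and only if for each $U\Supset K$ and each
$b>0$ there are $C$ and $N$ such that}
\begin{equation}
 |(v,f)|\le C\|f\|_{U,b,N}\qquad\text{for all } f\in S^{0,b}.
 \label{car}
\end{equation}
Necessity is clear. For sufficiency we use the density theorem
\cite[Theorem~1]{S4}: there is a constant $c$ such that each $f\in S^{0,b}(U)$
is the limit in $S^{0,cb}(U)$ of a sequence $f_\nu\in S^{0,cb}$. By
\eqref{car}, $\lim(v,f_\nu)$ exists, is independent of the sequence and of $b$,
and gives the extension.

2. {\it A tempered distribution whose support lies within a bounded distance
of $U$ satisfies \eqref{car}. For a fixed distance, $C$ and $N$ are uniform on
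bounded subsets of $S'$.} To see this, cut $f$ off outside a unit neighborhood
of the support and apply Cauchy's inequalities.

3. {\it If $f\in S^{0,b}$ and $a\to\infty$ with $d(a,U)\ge\theta|a|$,
$\theta>0$, then $\|f(\cdot-a)\|_{U,b,N}=O(|a|^{-\infty})$ for every $N$.}
Here $O(|a|^{-\infty})$ means decrease faster than any inverse power. The
claim follows from $|f(z-a)|\le C_M(1+|x-a|)^{-M}e^{b|y|}$ and
$|x-a|+d(x,U)\ge\theta|a|$.

4. {\it Each $\partial/\partial z_j$ is bounded in each norm \eqref{norm}.}
This is again Cauchy's inequality. Consequently, every entire function of the
derivatives is a bounded operator, uniformly on locally bounded families of
entire functions.

5. {\it If $v$ is carried by $\{0\}$, then $u$ is an entire function.} This is
the case $K=\{0\}$ of the Paley--Wiener--Schwartz theorem
in~\cite[Section~2]{S1}.

A {\it field} will mean an operator-valued generalized function on
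$S^0(\oR^4)$ that transforms under a finite-dimensional irreducible
representation of $SL(2,\oC)$. Lorentz indices are suppressed, and every
family of fields is understood to include the adjoints. Fields considered
together are assumed to satisfy jointly all Wightman axioms~\cite{SW} other
than locality. We write $\Psi_0$ for the vacuum, $D$ for the domain generated
from $\Psi_0$ by all the fields in question, and $D(\phi)$ for the domain
generated by $\phi$ or by a family $\{\phi_\iota\}$. For fields, Fourier
transforms are taken with the Minkowski product $px$, which only reflects the
spatial momenta. The closed light cone is
$\overline\oV=\overline\oV_+\cup\overline\oV_-$.

\begin{definition}[\cite{S1,S2}]
Fields $A$ and $B$ commute (anticommute) asymptotically if, for all
$\Phi,\Psi\in D$, the functional $\langle\Phi,[A(x),B(x')]_\mp\Psi\rangle$ is
carried by $\overline\oW=\{(x,x'):(x-x')^2\ge0\}$.
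\end{definition}

The relation is {\it normal} if the anticommutator is taken for two fields of
half-integer spin and the commutator otherwise.

\section{A Gaussian criterion for carriers}

For every $t\ge8$, fix a cutoff $\chi_t\in{\cal D}(\oR^d)$ equal to $1$ for
$|p|\le t^2$. For $r\ge1$ and $w\in\oC^d$, we define
\begin{equation}
 \hat f_{t,r,w}(p)=\chi_t(p)\exp\Bigl(-\frac{r|p|^2}{2t}+ir\,p\cdot w\Bigr),
 \qquad H_{t,r}(w)=(v,f_{t,r,w}).
 \label{H}
\end{equation}
The function $H_{t,r}$ is entire. Without the cutoff, $f_{t,r,w}(z)$ would be
$G_{r/t}(z-rw)$, where $G_\lambda(z)=(2\pi\lambda)^{-d/2}e^{-z\cdot z/2\lambda}$.
Thus $H_{t,r}$ is a form of the FBI transform~\cite{Sj,De} of $u$. We shall let
both $t$ and $r$ grow, because a carrier is a global characteristic of $u$.

In this section and the next, the constants $C$ and $N$ may depend on $t$ but
never on $r$. We have
\begin{equation}
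 |H_{t,r}(w)|\le C\,r^N(1+|w|)^N
 \sup_{p\in\supp u}\exp\Bigl(-\frac{r|p|^2}{2t}-r\,p\cdot\im w\Bigr).
 \label{pw}
\end{equation}
Indeed, $u$ has finite order on $\supp\chi_t$, and $\hat f_{t,r,w}$ may be cut
off outside the neighborhood of $\supp u$ of width $r^{-1}(1+|w|)^{-1}$. Over
this distance the exponent changes by a bounded amount.

\begin{definition}
A point $\xi\in\oR^d$ is {\it regular} for $v$ if there are $\epsilon,c>0$,
independent of $t$, such that for all sufficiently large $t$
\begin{equation}
 |H_{t,r}(w)|\le C e^{-ctr}\qquad(|w-\xi|\le\epsilon,\ r\ge1).
 \label{reg}
\end{equation}
\end{definition}

\begin{lemma}\label{L1}
Let $0<\epsilon\le1$ and $d(\xi,U)\ge5\epsilon$. For each $t\ge8$ and all
sufficiently large $b$, we have $f_{t,r,w}\in S^{0,b}$ and, for every $N$,
$$
 \|f_{t,r,w}\|_{U,b,N}\le C e^{-\epsilon^2tr}
 \qquad(|w-\xi|\le\epsilon,\ r\ge1).
$$
\end{lemma}

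\begin{proof}
Let $\supp\chi_t$ lie in the ball of radius $\rho$, and let $b\ge2\rho+2t$.
Put $f=f_{t,r,w}$ and $s=|y|+d(x,U)$. Integration by parts in the Fourier
integral gives
$$
 (1+|x|)^N|f(z)|\le Cr^Ne^{\rho(|y|+\epsilon r)}.
$$
If $s\ge\epsilon r$, then $\rho(|y|+\epsilon r)-bs\le-2\epsilon tr$, which is
sufficient.

If $s<\epsilon r$, then $|y-r\im w|\le2\epsilon r$ and
$X=|x-r\re w|\ge3\epsilon r$. Hence
$$
 (1+|x|)^N|G_{r/t}(z-rw)|\le CX^Ne^{t(4\epsilon^2r^2-X^2)/2r}
 \le C'r^Ne^{-2\epsilon^2tr}.
$$
The difference $G_{r/t}(z-rw)-f(z)$ is a Fourier integral over $|p|\ge t^2$,
where $2\epsilon r|p|\le r|p|^2/4t$. Integrating by parts, we bound its product
with $(1+|x|)^N$ by $Cr^Ne^{-rt^3/8}$. The lemma follows.
\end{proof}

\begin{theorem}\label{T1}
For any choice of the cutoffs, a closed cone $K$ carries $v\in S^{\prime0}$ if
and only if every point outside $K$ is regular for $v$.
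\end{theorem}

\begin{proof}
If $K$ is a carrier and $\xi\notin K$, we take $U\Supset K$ with
$\xi\notin\overline U$ and combine \eqref{car} with Lemma~\ref{L1}.

For the converse, we may assume $K\ne\oR^d$. We fix $U\Supset K$ and $b$ and
prove \eqref{car}. Choose an open cone $U'$ with $K\Subset U'\Subset U$, and
$\theta>0$ such that $|x'-x|\ge\theta(|x|+|x'|)$ for $x\in U'$, $x'\notin U$.
By compactness, there are $\epsilon,c>0$ such that the inequality in
\eqref{reg} holds for all large $t$ whenever $w$ is within $2\epsilon$ of a
real unit vector outside $U'$. Put $\langle x\rangle=(1+|x|^2)^{1/2}$, and take
$R\ge1$ such that $x/\langle x\rangle$ is within $\epsilon$ of $x/|x|$ for
$|x|>R$. The number $t$ will be fixed and large, depending on these data and
on $b$.

We use a partition of unity by Gaussians of variable width, modeled on
Lebeau's inversion formula (see~\cite{De}). Let
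$$
 \lambda=\frac{\langle x\rangle}{t},\qquad
 j(z,x)=1+\frac{(z-x)\cdot x}{2\langle x\rangle^2},\qquad
 k(x',x)=G_\lambda(x'-x)\,j(x',x).
$$
For fixed $x'$, the map $x\mapsto(x-x')/\sqrt\lambda$ is proper and has
Jacobian $\lambda^{-d/2}j(x',x)$. Its degree is $1$, because $x'$ is the only
preimage of $0$ and the Jacobian is positive there. Therefore
$\int k(x',x)\,\dd x=\int G_1(y)\,\dd y=1$. We also have $|j(z,x)|\le2+|z|$.
Splitting the integral at $|x|=2|x'|+1$, we find
\begin{equation}
 \int|k(x',x)|\,\dd x\le C(1+|x'|)^{d+1}.
 \label{k}
\end{equation}

The smooth function $v_t(x)=(u,\chi_te^{ip\cdot x})$ is $O((1+|x|)^n)$ for some
$n$. Let $N=n+2d+2$, $f\in S^{0,b}$, and $\|f\|_{U,b,N}\le1$. For $t^2\ge b$,
Fubini's theorem gives
$$
 (v,f)=\int I(x)\,\dd x,\qquad I(x)=\int v_t(x')f(x')k(x',x)\,\dd x'.
$$

First let $x$ range over the union of $U'$ and the ball $|x|\le R$. The
contribution of $x'\in U$ is bounded by \eqref{k} and the choice of $N$. For
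$x'\notin U$ we use $|v_tf(x')|\le Ce^{b|x'|}$. If $|x|\le R$, then $k$ has
Gaussian decay in $x'$. If $x\in U'$ and $|x|>R$, then
$|x'-x|^2/2\lambda\ge t\theta^2(|x|+|x'|)/4$. For $t\theta^2>4b$, all these
contributions are thus bounded independently of $f$.

Now let $x\notin U'$ and $|x|>R$. The entire function $f(z)j(z,x)$ is bounded
by $2e^{(2b+1)|z|}$. Integrating its Borel transform over a sufficiently large
polycircle, we get
$$
 f(z)j(z,x)=\int e^{i\zeta\cdot z}\,\dd\sigma(\zeta),
$$
where the measure $\sigma$ is supported in a complex ball $|\zeta|\le B$. The
radius $B$ and the bound on the total variation of $\sigma$ depend only on $b$
and $d$. Completing the square yields
$$
 I(x)=\int e^{i\zeta\cdot x-\lambda\zeta\cdot\zeta/2}\,
 H_{t,r}\Bigl(\frac xr+\frac{i\zeta}{t}\Bigr)\dd\sigma(\zeta),
 \qquad r=\langle x\rangle.
$$
If $t\ge B/\epsilon$, then $|I(x)|\le C\exp\{(B+B^2/2t-ct)\langle x\rangle\}$.
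For large $t$ this is integrable, and \eqref{car} is proved.
\end{proof}

In particular, any intersection of carriers is a carrier, so every functional
has a smallest carrier cone, as is known from~\cite{S4}. The next lemma is also
known (see \cite[Lemma~3]{S2} and \cite[Theorem~4]{S3}). We include a proof
because we need the estimate in it.

\begin{lemma}\label{L2}
Let $v\in S^{\prime0}(\oR^{d_1}\times\oR^{d_2})$, and let $K$ carry the
functional $f\mapsto(v,f\otimes g)$ for every $g\in S^0(\oR^{d_2})$. Then for
$U\Supset K$ and $b>0$ there are $C$ and $N$ such that
\begin{equation}
 |(v,f\otimes g)|\le C\|f\|_{U,b,N}\|\hat g\|_{C^N}\qquad(f,g\in S^{0,b}).
 \label{bil}
\end{equation}
Moreover, $K\times\oR^{d_2}$ carries $v$.
\end{lemma}

\begin{proof}
By \eqref{car}, the form is separately continuous when the space of $f$ has the
metrizable topology given by the norms $\|\cdot\|_{U,b,N}$ and the space of $g$
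has its Fr\'echet topology. It is therefore jointly continuous, which is
\eqref{bil}. With product cutoffs, the test function in \eqref{H} is a tensor
product. If $\xi_1\notin K$, then \eqref{bil} and Lemma~\ref{L1} give
$$
 |H_{t,r}(w)|\le Cr^N\exp\bigl(-\epsilon^2tr+tr|\im w_2|^2/2\bigr)
$$
for $|w-(\xi_1,\xi_2)|\le\epsilon$. Hence $(\xi_1,\xi_2)$ is regular, and
Theorem~\ref{T1} applies.
\end{proof}

\begin{lemma}\label{L3}
Let $K$ carry $v\in S^{\prime0}(\oR^{d_1}\times\oR^{d_2})$, and let
$|p_1|^2\le|p_2|^2+R^2$ on the spectrum of $v$. Then the restriction
$v(0,\cdot)$, defined by $g\mapsto(u,1\otimes\hat g)$, is carried by
$\{\xi:(0,\xi)\in K\}$.
\end{lemma}

\begin{proof}
Let $H^0_{t,r}$ be the function \eqref{H} of the restriction, formed with
$\chi_t(p_2)$. For $v$ we use the cutoff $\chi'_t(p_1)\chi_t(p_2)$, with
$\chi'_t=1$ on a ball so large that this factor has no effect. A Gaussian
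integration gives
$$
 H^0_{t,r}(w)=\int G_{1/tr}(y)\,H_{t,r}(iy,w)\,\dd y.
$$
Let $(0,\xi)\notin K$, so that \eqref{reg} holds at this point with some
$\epsilon$ and $c$, and let $|w-\xi|\le\epsilon/10$. The region
$|y|\le\epsilon/2$ contributes $O(e^{-ctr})$. On the spectrum,
$|p_1|^2+|p_2|^2\ge(3|p_1|^2+|p_2|^2-R^2)/2$. So \eqref{pw} gives
$$
 |H_{t,r}(iy,w)|\le Cr^N(1+|y|)^N
 \exp\Bigl(\frac{tr|y|^2}{3}+\frac{tr\epsilon^2}{100}+\frac{rR^2}{4t}\Bigr).
$$
Since $G_{1/tr}(y)$ contains the factor $e^{-tr|y|^2/2}$, the region
$|y|>\epsilon/2$ contributes $O(e^{-tr\epsilon^2/50})$ for large $t$. Thus $\xi$
is regular for the restriction.
\end{proof}

\section{Functionals with spectrum in a half-space}

The following result is a counterpart for carrier cones of Kashiwara's
``watermelon'' theorem, which concerns the analytic wave front set at a
boundary point of the support. The use of a harmonic majorant is borrowed from
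the proofs of that theorem in~\cite{Sj}, \cite[Section~9.6]{H} and~\cite{DKSU}.

\begin{theorem}\label{T2}
Let $v\in S^{\prime0}(\oR^d)$ be nonzero, and let $e$ be a unit vector such
that $p\cdot e\ge0$ on its spectrum. Then the smallest carrier cone $K$ of $v$
satisfies $K+\oR e=K$.
\end{theorem}

\begin{proof}
Let $\xi$ be regular, with constants $\epsilon\le1$ and $c$, and let $s\in\oR$.
We show that $\xi+se$ is regular. Take $0<\delta\le\epsilon/3$ and
$|w-\xi|\le\delta$. If $\im\zeta\ge-\delta$, then
$-p\cdot\im(w+\zeta e)\le2\delta|p|$ on the spectrum. By \eqref{pw}, the
holomorphic function
$$
 h(\zeta)=(\zeta+2i)^{-N}H_{t,r}(w+\zeta e)
$$
is bounded by $Cr^Ne^{2\delta^2tr}$ in this half-plane. By \eqref{reg}, it is
bounded by $Ce^{-ctr}$ on the boundary segment $\im\zeta=-\delta$,
$|\re\zeta|\le\epsilon/3$. The harmonic measure of the segment at the point $s$
is
$$
 \frac1\pi\int_{-\epsilon/3}^{\epsilon/3}
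 \frac{\delta\,\dd\tau}{(s-\tau)^2+\delta^2}\ge\gamma\delta,
$$
where $\gamma>0$ depends only on $s$ and $\epsilon$. The two-constants theorem
gives
$$
 |H_{t,r}(w+se)|\le Cr^Ne^{(2\delta^2-c\gamma\delta)tr}.
$$
We fix $\delta<c\gamma/2$, which can be done independently of $t$, and see that
$\xi+se$ is regular.

Hence the open cone $\Gamma=\complement K+\oR e$ consists of regular points. If
it contained $0$, it would be all of $\oR^d$, and $\{0\}$ would carry $v$ by
Theorem~\ref{T1}. Then $u$ would be an entire function vanishing in a
half-space, contrary to $v\ne0$. So $\complement\Gamma$ is a closed cone
containing $0$ and contained in $K$. It carries $v$ by Theorem~\ref{T1}, and
therefore equals $K$.
\end{proof}

The dual of a properly convex cone spans the whole space. We thus obtain the
analog of \cite[Theorem~2]{S1} asked for in that paper.

\begin{corollary}
If $0\ne u\in{\cal D}'(\oR^n\times\oR^m)$ is supported in $V\times\oR^m$, where
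$V$ is a properly convex cone, then the smallest carrier cone of its Fourier
transform is $\oR^n\times M$ for some closed cone $M\subset\oR^m$.
\end{corollary}

\section{Transitivity of relative asymptotic commutativity}

The Jost cone ${\cal J}_n\subset\oR^{4n}$ consists of the points for which all
convex combinations of the differences $x_k-x_{k+1}$ are spacelike. At such a
point all the differences $x_j-x_k$, $j\ne k$, are spacelike. A monomial
$A_1\cdots A_n$ containing $F$ fields of half-integer spin satisfies the
{\it weak condition} if $\complement{\cal J}_n$ carries
\begin{equation}
 \langle\Psi_0,A_1(x_1)\cdots A_n(x_n)\Psi_0\rangle
 -i^F\langle\Psi_0,A_n(x_n)\cdots A_1(x_1)\Psi_0\rangle.
 \label{weak}
\end{equation}
Soloviev's theorem \cite[Theorem~5 and its Corollary]{S1} reads as follows.
Suppose the vacuum is cyclic for $\{\phi_\iota\}$, and the weak condition holds
for those monomials in $\{\phi_\iota,\psi_1,\psi_2\}$ that have at most one
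factor outside $\{\phi_\iota\}$. Then it holds for all monomials.

\begin{theorem}\label{T3}
Let $\{\phi_\iota\}$ be a family of fields with cyclic vacuum and normal
asymptotic commutation relations. Let each of the fields $\psi_1$ and $\psi_2$
have the normal asymptotic commutation relation with every $\phi_\iota$. Then
for all $0\le l\le n$ and all indices, the functional
\begin{equation}
 \langle\Psi_0,\phi_{\iota_1}(x_1)\cdots\phi_{\iota_l}(x_l)\,
 [\psi_1(x),\psi_2(x')]_\mp\,
 \phi_{\iota_{l+1}}(x_{l+1})\cdots\phi_{\iota_n}(x_n)\Psi_0\rangle,
 \label{comm}
\end{equation}
taken with the normal sign, is carried by the cone in $\oR^{4(n+2)}$ defined
by $(x-x')^2\ge0$.
\end{theorem}

\begin{proof}
We follow the scheme of Borchers' argument as used for hyperfunctions
in~\cite{S1}, with Theorem~\ref{T2} supplying the last step.

Take two adjacent fields in a vacuum expectation value, at least one of them
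in $\{\phi_\iota\}$, and transpose them with the normal sign. By repeated use
of Lemma~\ref{L2}, the change is carried by the cone where their arguments are
not spacelike separated. The hypothesis of Soloviev's theorem therefore holds,
and so the weak condition holds for all monomials.

If the number $F$ of spinor fields in \eqref{comm} is odd, the functional
vanishes. If $F$ is even, then $i^F$ is the sign of the permutation that
reverses these fields. We reverse the first term of \eqref{comm} by
\eqref{weak}. Then we return the fields $\phi_\iota$ to their original places by
adjacent transpositions, none of which exchanges $\psi_1$ and $\psi_2$. The net
permutation is the exchange of $\psi_1$ and $\psi_2$, so the accumulated sign is
the normal one. Hence \eqref{comm} is carried by $\complement{\cal J}_{n+2}$,
with the arguments ordered as $(x_1,\dots,x_l,x,x',x_{l+1},\dots,x_n)$.

Suppose that \eqref{comm} is nonzero, and let $K$ be its smallest carrier cone.
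By the spectral condition, the relations
$$
 p_1+\dots+p_k\in\overline\oV_-\quad(k\le l),\qquad
 p_k+\dots+p_n\in\overline\oV_+\quad(k>l)
$$
hold on the spectra of both terms. By Theorem~\ref{T2}, $K$ is invariant under
a common timelike shift of $x_1,\dots,x_k$ for $k\le l$, and of $x_k,\dots,x_n$
for $k>l$. These shifts generate all translations of $(x_1,\dots,x_n)$. Thus
membership in $K$ depends only on $(x,x')$. If $x-x'$ is spacelike, we can
choose the $x_k$ so that all consecutive differences of the arguments equal
$x-x'$. This gives a Jost point, which is not in $K$. Hence $(x-x')^2\ge0$ on
$K$.
\end{proof}

Together with \eqref{car} and Fact~3, the theorem gives a statement about
operators.

\begin{corollary}\label{C2}
Under the same assumptions, let $\Phi,\Psi\in D(\phi)$ and $f_1,f_2\in S^0$.
Then
$$
 \langle\Phi,[\psi_1(f_1(\cdot-a)),\psi_2(f_2)]_\mp\Psi\rangle
 =O(|a|^{-\infty})
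$$
as $a\to\infty$ in any closed cone that meets $\overline\oV$ only at the origin.
\end{corollary}

\section{Failure of transitivity in operator form}

In local theory one would now smear \eqref{comm} in $x_1,\dots,x_n$ and then
use the density of $D(\phi)$. For carriers neither step is automatic. A conic
neighborhood of the carrier in Theorem~\ref{T3} contains points with $x-x'$
large and spacelike, provided that the $x_k$ are larger still. This is the
difference between carriers and strong carriers discussed in~\cite{S3,S4}. We
show that the Wightman axioms do not remove the obstacle.

\begin{theorem}\label{T4}
There are Hermitian scalar fields $\phi,\psi_1,\psi_2$, in a theory with a
unique vacuum and a mass gap, with the following properties. The fields $\phi$
and $\psi_1$ are tempered, local and relatively local, and the vacuum is cyclic
for each of them. The field $\psi_2$ commutes asymptotically with $\phi$.
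Nevertheless,

{\rm(i)} for some $g\in S^0(\oR^4)$, the functional
$\langle\Psi_0,\phi(g)[\psi_2(x),\psi_1(x')]\Psi_0\rangle$ is not carried by
$\overline\oW$;

{\rm(ii)} the functional
$\langle\Psi_0,\psi_1(y)[\psi_2(x),\psi_1(x')]\Psi_0\rangle$ is not carried by
the cone $(x-x')^2\ge0$ in $\oR^{12}$.
\end{theorem}

The construction modifies the generalized Wick products considered
in~\cite{DR} by letting their weight depend on the product of the two momenta.
As in that paper, a continuous mass spectrum is viewed as coming from a fifth
dimension. The $k$th term of $\psi_2$ will be nonlocal on the scale $a_k$, but
will lie at the distance $a_k^2$ from $\phi$ in the fifth direction.

\begin{proof}
{\it The fields.} Let $\Sigma=\{p\in\oR^4:p^2>1\}$, let $\Sigma_+$ be its upper
half, and put $\kappa(p)=(p^2-1)^{1/2}$ and $\dd\mu=\dd p/\kappa(p)$. We work in
the symmetric Fock space over $L^2(\Sigma_+,\mu)$. Let $A(p)$ create the
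momentum $p$ if $p^0>0$ and annihilate the momentum $-p$ if $p^0<0$. With
$A(\beta)=\int\beta A\,\dd\mu$, we have
\begin{equation}
 [A(\beta),A(\beta')]=-\int\sgn q^0\,\beta(q)\beta'(-q)\,\dd\mu(q).
 \label{ccr}
\end{equation}
Let $a_k=2^{k!}$ for $k\ge1$. We set $\gamma_0=1$ and
\begin{align*}
 \gamma_k(p)&=a_k^{-1}\cos(a_k^2\kappa(p))\cos(a_kp^2/2),\\
 h_k(p,q)&=a_k^{-1}\cos(a_k^2\kappa(p))\cos(a_k^2\kappa(q))\cos(a_k\,pq).
\end{align*}
The sums $\gamma=\sum_{k\ge0}\gamma_k$ and $h=\sum_{k\ge1}h_k$ are real, even,
bounded and Lorentz invariant, and $\gamma>1/5$. Define
\begin{gather*}
 \phi(f)=A(\hat f),\qquad \psi_1(f)=A(\gamma\hat f),\\
 \psi_2(f)=\frac12\iint h(p,q)\hat f(p+q)\,{:}A(p)A(q){:}\,\dd\mu(p)\,\dd\mu(q).
\end{gather*}
The first two are generalized free fields with cyclic vacuum. Their
commutators are superpositions of Pauli--Jordan functions, because $\gamma$
depends only on $p^2$. So they are local and relatively local.

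Let $D_*$ be the space of vectors of bounded energy. On vectors of energy at
most $E$ the particle number is at most $E$. For $f\in S^{0,b}$, only a bounded
set of $(p,q)$ contributes to the action of $\psi_2(f)$ on them, and $\mu$ is
finite on bounded sets. Hence $\psi_2(f)$ maps these vectors to vectors of
energy at most $E+b$, with norm at most $C_{E,b}\sup|\hat f|$. The three fields
thus satisfy all axioms other than locality on $D_*$.

{\it The commutator of $\psi_2$ and $\phi$.} Consider
$$
 \Delta_z(\xi)=\int\sgn q^0\cos(z\kappa(q))\,e^{iq\xi}\,\dd\mu(q),
 \qquad z\in\oR.
$$
This is a bounded family in $S'(\oR^4)$, continuous in $z$. Since
$\dd\mu=\dd{\bf q}\,\dd\kappa/|q^0|$, it is a constant multiple of the
five-dimensional Pauli--Jordan function of mass $1$ at the point $(\xi,z)$.
Therefore $\Delta_z$ is supported in $\xi^2\ge z^2$.

For $\Phi,\Psi\in D_*$, the function $\sigma(p)=\langle\Phi,A(p)\Psi\rangle$ is
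$\mu$-integrable and vanishes outside a ball $|p|\le R$. By \eqref{ccr}, the
matrix element $\langle\Phi,[\psi_2(x),\phi(x')]\Psi\rangle$ equals
$$
 -\sum_{k\ge1}\sum_\pm\frac1{2a_k}\int\sigma(p)\,e^{ipx}\cos(a_k^2\kappa(p))\,
 \Delta_{a_k^2}(x-x'\pm a_kp)\,\dd\mu(p).
$$
The series converges in $S'(\oR^8)$. On the support of its $k$th term,
$x-x'=\xi+\eta$, where $\xi\in\overline\oV$, $|\xi|\ge a_k^2$, and
\begin{equation}
 |\eta|\le Ra_k\le R|\xi|^{1/2}.
 \label{sqrt}
\end{equation}
Given $U\Supset\overline\oW$, such a point $(x,x')$ lies in $U$ if $|\xi|$
exceeds a constant independent of $k$. Otherwise it lies within a bounded
distance of $\overline\oW$. By Fact~2, the matrix element is carried by
$\overline\oW$.

{\it The commutator of $\psi_2$ and $\psi_1$.} Let $T(\beta,f)$ be the value of
$\langle\Psi_0,A(\beta)[\psi_2(x),\psi_1(x')]\Psi_0\rangle$ on
$f\in S^0(\oR^8)$. By \eqref{ccr},
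$$
 T(\beta,f)=-\int_{\Sigma_+}\!\dd\mu(p)\int_\Sigma\dd\mu(q)\,
 \sgn q^0\,\beta(-p)\,h(p,q)\,\gamma(q)\,\hat f(p+q,-q).
$$
Take distinct points $P,Q\in\Sigma_+$ with $P^2=Q^2$. They are linearly
independent, and $P-Q$ is spacelike. Choose $g\in S^0(\oR^4)$ and
$f\in S^0(\oR^8)$ such that $\hat g$ is supported near $-P$ and the function
$$
 B(p,q)=\frac{\hat g(-p)\hat f(p+q,-q)}{\kappa(p)\kappa(q)}
$$
is supported in a small neighborhood of $(P,Q)$, with $B(P,Q)\ne0$. Put
$$
 g_k(y)=g(y-a_k(P+Q)),\qquad f_k(x,x')=f(x,x'-a_k(P-Q)).
$$
We claim that for some $c>0$ and all large $k$,
\begin{equation}
 |T(\gamma\hat g_k,f_k)|\ge c\,a_k^{-7},\qquad
 |T(\gamma_k\hat g_k,f_k)|\ge c\,a_k^{-7}.
 \label{low}
\end{equation}

Let $L(p,q)=p(P+Q)+q(P-Q)$ and
$$
 J_{jln}=\iint\gamma_j(p)\,h_l(p,q)\,\gamma_n(q)\,B(p,q)\,
 e^{-ia_kL(p,q)}\,\dd p\,\dd q.
$$
Then $-T(\gamma\hat g_k,f_k)$ is the sum of all $J_{jln}$, and
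$-T(\gamma_k\hat g_k,f_k)$ is the sum of those with $j=k$. The terms with an
index greater than $k$ total $O(a_{k+1}^{-1})=O(a_k^{-k-1})$.

There remain at most $(k+1)^3$ terms. In each, we include the factors with
index less than $k$ in the amplitude, and expand the other cosines into
exponentials. For $k\ge4$, each derivative of the amplitude costs a factor
$O(a_{k-1}^2)=O(a_k^{1/2})$. If exactly one of $j,l$ equals $k$, the phase
contains $\pm a_k^2\kappa(p)$, and its gradient in $p$ has exact order $a_k^2$.
If exactly one of $l,n$ equals $k$, the same is true in $q$. If all three
indices are less than $k$, the phase is the nonzero linear function $-a_kL$.
In these cases integration by parts gives $O(a_k^{-\infty})$, uniformly in the
indices.

Only $J_{kkk}$ is left. For the same reason, its factor
$\cos^2(a_k^2\kappa(p))\cos^2(a_k^2\kappa(q))$ can be replaced by $1/4$. Up to
$O(a_k^{-\infty})$, we obtain
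$$
 J_{kkk}=\frac1{32a_k^3}\sum_{s_1,s_2,s_3=\pm1}\iint B\,
 e^{ia_k(s_1pq+s_2p^2/2+s_3q^2/2-L)}\,\dd p\,\dd q.
$$
The Minkowski gradient of the phase at $(P,Q)$ is
$$
 \bigl((s_1-1)Q+(s_2-1)P,\ (s_1-1)P+(s_3+1)Q\bigr).
$$
It vanishes only for $(s_1,s_2,s_3)=(1,1,-1)$. If $\supp B$ is small, the other
seven integrals are $O(a_k^{-\infty})$. For the remaining one, the quadratic
form $pq+p^2/2-q^2/2$ on $\oR^8$ is nondegenerate. By stationary phase, the
modulus of this integral is asymptotic to a positive multiple of $a_k^{-4}$.
This proves \eqref{low}.

The number $T(\gamma\hat g_k,f_k)$ is the value of the functional in (ii) on
the translate of $g\otimes f$ by $a_k(P+Q,0,P-Q)$. This direction lies outside
the cone $(x-x')^2\ge0$. If that cone were a carrier, Fact~3 would contradict
\eqref{low}. This proves (ii).

If (i) were false, Lemma~\ref{L2} would apply. Take $U\Supset\overline\oW$ with
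$(0,P-Q)\notin\overline U$. The functions $\gamma_k\hat g_k$ are smooth, are
supported in a fixed compact set, and have $C^N$ norms $O(a_k^{2N})$. So
\eqref{bil} and Fact~3 would give
$$
 |T(\gamma_k\hat g_k,f_k)|\le Ca_k^{2N}\|f_k\|_{U,b,N}=O(a_k^{-\infty}),
$$
again contradicting \eqref{low}.
\end{proof}

Thus $\psi_1$ and $\psi_2$ satisfy the hypotheses of Theorem~\ref{T3} but do not
commute asymptotically, even between vectors of $D(\phi)$. It would not help to
use in Definition~1 the strong carriers of~\cite{S3}, for which $U$ ranges over
the cones $\{x-x'\in V\}$ with $V\Supset\overline\oV$. By \eqref{sqrt} and
Fact~2, the pair $\phi,\psi_2$ satisfies that condition as well.

\section{The nonlocal class of the free field}

We now take $\Sigma=\{p^2=m^2\}$ with $m\ge0$ and $\dd\mu=\delta(p^2-m^2)\,\dd p$,
and keep the notation $A(p)$ and $D_*$. Formula \eqref{ccr} still holds, and
$\phi(f)=A(\hat f)$ is the free scalar field, up to normalization. To a
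sequence of entire functions $F_n$ on $\oC^{4n}$, each symmetric in its $n$
vector arguments, we assign the series
\begin{equation}
 \psi_F(f)=\sum_{n=0}^\infty\frac1{n!}\int F_n(p_1,\dots,p_n)\,
 \hat f(p_1+\dots+p_n)\,{:}A(p_1)\cdots A(p_n){:}\prod_j\dd\mu(p_j).
 \label{wick}
\end{equation}
In coordinate space, its $n$th term is obtained by applying
$F_n(-i\partial_1,\dots,-i\partial_n)/n!$ to
${:}\phi(x_1)\cdots\phi(x_n){:}$ and setting all $x_j=x$. The next theorem
proves the conjecture of~\cite{S1}, the class of $\phi$ being understood in
the sense of Definition~1.

\begin{theorem}\label{T5}
Let $m\ge0$, and let $\psi$ be a field in the Fock space of $\phi$ that commutes
asymptotically with $\phi$. Then each component of $\psi$ is given by a series
\eqref{wick}, which converges strongly on $D(\phi)$.
\end{theorem}

\begin{proof}
As is usual in local theory, we recover the coefficients from multiple
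commutators. By translation invariance,
\begin{equation}
 \langle\Psi_0,[\dots[\psi(x),\phi(y_1)],\dots,\phi(y_n)]\Psi_0\rangle
 =\int e^{i\sum_jp_j(x-y_j)}u_n(p)\,\dd p
 \label{mult}
\end{equation}
with $u_n\in{\cal D}'(\oR^{4n})$. The distribution $u_n$ is symmetric by the
Jacobi identity, and $(p_j^2-m^2)u_n=0$. For $s\in\{0,1\}^n$, define
$$
 u_{n,s}({\bf p}_1,\dots,{\bf p}_n)=
 \int u_n(p)\prod_j(p_j^0)^{s_j}\,\dd p^0_1\cdots\dd p_n^0 .
$$
Let $c_s\in S^{\prime0}(\oR^{3n})$ be the corresponding functional in coordinate
space. The $c_s$ are the Cauchy data of \eqref{mult}.

We first prove that each $u_{n,s}$ is entire. Given
$\varphi_j\in{\cal D}(\oR^3)$ for $j\ge2$, take $g_j\in S^0$ with
$\hat g_j(-p)=(p^0)^{s_j}\varphi_j({\bf p})$ near $\Sigma$. Smear \eqref{mult}
with $g_2(y_2),\dots,g_n(y_n)$ and put $\xi=x-y_1$. The resulting functional of
$(x,\xi)$ is a finite sum of matrix elements of $[\psi(x),\phi(x-\xi)]$. So it
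is carried by $\oR^4\times\overline\oV$, and by Fact~4 so is its derivative in
$\xi^0$. On its spectrum, the momentum conjugate to $x$ is bounded and
$(p_1^0)^2=|{\bf p}_1|^2+m^2$. By Lemma~\ref{L3}, the restrictions of both
functionals to $x=0$, $\xi^0=0$ are carried by $\{0\}$.

Up to constant factors, these restrictions are the functionals $c_s$ with
$s_1=0,1$, smeared in all variables but the first. By Lemma~\ref{L2}, $c_s$ is
carried by the subspace where the first variable is zero. By symmetry, the
same holds for each variable. Taking the intersection, we see that $\{0\}$
carries $c_s$, and $u_{n,s}$ is entire by Fact~5.

Now define the symmetric entire function
$$
 F_n(p)=(-1)^n\sum_s u_{n,s}({\bf p})\prod_j(p_j^0)^{1-s_j}.
$$
We claim that
\begin{equation}
 u_n=(-1)^nF_n\prod_j\sgn p_j^0\;\delta(p_j^2-m^2).
 \label{un}
\end{equation}
The integral $\int(p^0)^\nu\sgn p^0\,\delta(p^2-m^2)\,\dd p^0$ equals $0,1,0$ for
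$\nu=0,1,2$. Hence both sides of \eqref{un} have the same moments $u_{n,s}$.
Multiply their difference by any function in ${\cal D}(\oR^{3n})$ of the spatial
momenta. The Fourier transform of the product is a smooth solution of the
Klein--Gordon equation in each variable, with zero Cauchy data. It therefore
vanishes, which proves \eqref{un}. By \eqref{ccr}, the right-hand side of
\eqref{un} is just what \eqref{mult} gives when $\psi$ is replaced by the $n$th
term $\psi^{(n)}$ of \eqref{wick}.

It remains to sum the series. Fix $f,g_1,\dots,g_l\in S^0$. For
$J\subset\{1,\dots,l\}$, let $\Xi_J$ be the result of applying to $\Psi_0$ the
multiple commutator of $\psi(f)$ with the $\phi(g_j)$, $j\in J$. Define
$\Xi_J^{(n)}$ in the same way from $\psi^{(n)}(f)$. It is an $(n-|J|)$-particle
vector, and is zero if $n<|J|$.

The vectors $\phi(g'_1)\cdots\phi(g'_k)\Psi_0$ with
$\supp\hat g'_j\subset\{p^0>0\}$ are total in the $k$-particle space. The
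operators $\phi(g'_j)^*$ annihilate the vacuum. So the scalar product of such a
vector with $\Xi_J$ is, up to sign, a value of \eqref{mult} with $n=k+|J|$, and
it equals the scalar product with $\Xi_J^{(n)}$. Hence
$\Xi_J=\sum_n\Xi^{(n)}_J$ is the decomposition of $\Xi_J$ by particle number.
All its terms lie in one subspace of bounded energy. Finally,
$$
 \psi(f)\phi(g_1)\cdots\phi(g_l)\Psi_0=
 \sum_J\Bigl(\prod_{j\notin J}\phi(g_j)\Bigr)\Xi_J,
$$
and the same identity holds for each $\psi^{(n)}$. The operators $\phi(g)$ are
bounded on subspaces of bounded energy. This follows from the standard energy
bound, since $\int|\hat g|^2|p^0|^{-1}\dd\mu<\infty$ even for $m=0$. We may
therefore sum over $n$.
\end{proof}

For positive mass there is a converse, with no restriction on the growth of
$F_n$ in the momenta or in $n$.

\begin{theorem}\label{T6}
Let $m>0$. Every series \eqref{wick} defines a translation-covariant
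operator-valued generalized function on $S^0$ with invariant domain $D_*$. Any
two such series commute asymptotically on $D_*$.
\end{theorem}

\begin{proof}
Fix $b$ and a bound on the energy. Since $m>0$, only finitely many terms of
\eqref{wick} and a compact set of momenta contribute for $f\in S^{0,b}$. This
proves the first statement. For the same reason, only finitely many pairs of
terms contribute to $\langle\Phi,[\psi_F(x),\psi_{F'}(x')]\Psi\rangle$ on
$S^{0,b}(\oR^8)$, where $\Phi,\Psi\in D_*$. It suffices to prove \eqref{car},
with $U\Supset\overline\oW$, for one pair $F_n,F'_{n'}$.

By Wick's theorem, the matrix element is then a finite linear combination of
expressions
\begin{equation}
 \int\sigma(k,k')\,e^{i(\sum k_j)x+i(\sum k'_j)x'}\,
 Z_{k,k'}(x-x')\,\dd\mu(k)\,\dd\mu(k').
 \label{term}
\end{equation}
Here $k$ and $k'$ are the uncontracted momenta, and $\dd\mu$ also denotes
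product measures. The function $\sigma$ is a matrix element of a normal product
of the $A$'s, and is integrable with compact support. With $r\ge1$ contractions,
$$
 Z_{k,k'}(\xi)=\int_{\Sigma_+^r}
 \Bigl(E(l)\,e^{i(\sum l_j)\xi}-E(-l)\,e^{-i(\sum l_j)\xi}\Bigr)\dd\mu(l),
$$
where $E(l)=F_n(k,l)F'_{n'}(k',-l)$.

Write $l=\Lambda l'$, where $\Lambda$ is a pure boost and $l'$ belongs to the set
$Y$ of configurations with total momentum $(M,{\bf 0})$, $M=M(l')\ge m$. Let
$e_0=(1,{\bf0})$ and $q=\Lambda e_0$. By Lorentz invariance, $\dd\mu(l)$ is the
product of $\delta(q^2-1)\,\dd q$ on $q^0>0$ and a rotation-invariant Radon
measure $\varrho$ on $Y$. We may therefore replace $E(\Lambda l')$ by
$$
 \int_{SO(3)}E(\Lambda Rl')\,\dd R .
$$
This is a holomorphic function of $\Lambda$ on the complex Lorentz group
$L_+(\oC)$. It is right invariant under $SO(3)$, and hence under $SO(3,\oC)$,
the stabilizer of $e_0$. So it equals ${\cal E}(\Lambda e_0)$, where ${\cal E}$
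is holomorphic on the complex quadric $q^2=1$. Because $-1\in L_+(\oC)$, the
corresponding average of $E(-\Lambda l')$ is ${\cal E}(-q)$.

Separating the parts even and odd in $q^0$, we write
${\cal E}(q)=\alpha({\bf q})+q^0\beta({\bf q})$ with uniquely determined entire
$\alpha$ and $\beta$. This extends ${\cal E}$ to $\oC^4$. By the open mapping
theorem, the extension is continuous for locally uniform convergence. We obtain
\begin{gather*}
 Z_{k,k'}(\xi)=\int_Y{\cal E}(-i\partial_\xi/M)\,\Delta(M\xi)\,\dd\varrho(l'),\\
 \Delta(\xi)=\int\sgn q^0\,\delta(q^2-1)\,e^{iq\xi}\,\dd q .
\end{gather*}

When \eqref{term} is applied to $f\in S^{0,b}$, only bounded $M$ contribute.
Thus $(k,k',l')$ ranges over a compact set, and the functions ${\cal E}$ form a
locally bounded family. The distributions $\Delta(M(x-x'))$ are supported in
$\overline\oW$ and bounded in $S'$. Multiplication by the exponential in
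\eqref{term} is uniformly bounded from $\|\cdot\|_{U,b,N}$ to
$\|\cdot\|_{U,b',N}$ for some $b'$. By Facts~2 and~4, the integrand is at most
$C|\sigma(k,k')|\,\|f\|_{U,b,N}$. Integration gives \eqref{car}.
\end{proof}

By \eqref{wick} and \eqref{un}, a multiplet of such series is Lorentz covariant
exactly when the restrictions of its coefficients to the mass shell are
covariant.

\begin{corollary}
For $m>0$, the fields in Fock space that commute asymptotically with $\phi$ are
precisely the series \eqref{wick} with entire coefficients covariant on the mass
shell. Any two of these fields commute asymptotically.
\end{corollary}

Indeed, by Theorem~\ref{T5}, $\psi(f)$ and $\psi_F(f)$ agree on the dense domain
$D(\phi)$, and then so do their adjoints. Hence $\psi(f)=\psi_F(f)$ on the joint
domain $D\subset D_*$, and Theorem~\ref{T6} applies.

\section{Concluding remarks}

For fields on $S^0$, the different forms of Borchers' theorem have different
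answers. The weak form is true by~\cite{S1}. The form for a commutator inside
expectation values of the cyclic family is true by Theorem~\ref{T3}, and gives
the rapid decrease of Corollary~\ref{C2}. The operator form is false in general
and true over the massive free field. Theorem~\ref{T4} also shows that two
cyclic fields in one ordinary Borchers class may have different sets of
asymptotically commuting fields. None of this affects the S--equivalence
theorem of~\cite{S1}, which needs only the weak relative condition.

We leave two questions open. First, as in the local theorem, we have not
required $\psi_1$ and $\psi_2$ to commute with themselves, and we do not claim
this for the field $\psi_2$ of Section~6. We do not know whether the operator
form holds when both families $\{\phi_\iota,\psi_1\}$ and
$\{\phi_\iota,\psi_2\}$ are asymptotically commutative. Second, for $m=0$
infinitely many terms of \eqref{wick} contribute at bounded energy.
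Theorem~\ref{T5} covers this case, but we have not determined which sequences
$F_n$ occur.

\end{document}
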